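\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\tPsi}{\widetilde\Psi}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Polynomials on symmetric sequence spaces]{Projection constants for polynomials\\ on symmetric sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

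\begin{abstract}
The projection constant of the polynomials of degree $m$ on an $n$-dimensional Lorentz space $\ell_{r,s}^n$ is known up to a factor $C^m$. We treat arbitrary symmetric norms, with an absolute constant $C$. An explicit minimax formula gives the projection constant for every symmetric space as soon as $m\ge\log(n/m)$, and this range is optimal for the formula. For all Orlicz spaces, all Marcinkiewicz spaces and all Lorentz spaces $d(\omega,p)$ we obtain the answer in every degree and dimension. In the first two classes it is the $m$th power of a linear projection constant in dimension $n/m$. We show that this rule, which also governs $\ell_{r,s}^n$, fails for general symmetric spaces. Finally, we prove that $\bl(\PP_m(X))\ge(\bl(X^*)/3m)^m$ for every finite dimensional Banach space, without symmetry assumptions.
\end{abstract}
\maketitle

\section*{Introduction}

For a subspace $E$ of a Banach space $F$, let $\bl(E,F)$ be the infimum of the norms of the projections from $F$ onto $E$. The projection constant $\bl(E)$ is the supremum of these numbers over all $F$. If $E$ is a finite dimensional subspace of some $C(K)$, then $\bl(E)=\bl(E,C(K))$, and the Kadets--Snobar theorem gives $\bl(E)\le\sqrt{\dim E}$; see \cite{TJ}. It is usually hard to decide how far below this bound a given space lies. For spaces of polynomials one has to control two parameters at once, the degree and the number of variables.

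\smallskip\noindent{\bf The objects.}
Let $X=(\CC^n,\|\cdot\|)$ and let $J\subset\mathbb N_0^n$ be finite. We write $\PP_J(X)$ for the span of the monomials $z^\alpha$, $\alpha\in J$, with the supremum norm on the unit ball $B_X$. The sets $\Lambda(m,n)$, $\Lambda(\le m,n)$ and $\Lambda_T(m,n)$ consist of the indices with $|\alpha|=m$, with $|\alpha|\le m$, and with $|\alpha|=m$ and $\alpha\in\{0,1\}^n$, respectively. We put $\PP_m(X)=\PP_{\Lambda(m,n)}(X)$. The space $X$ is a Banach lattice if its norm depends only on the moduli of the coordinates, and it is symmetric if in addition the norm is invariant under permutations. The symbols $\prec$ and $\sim$ denote inequality and equivalence up to absolute constants.

We look for the order of $\bl(\PP_J(X))^{1/m}$ when $J$ has degree $m$. For $m\ge n$ this number is at most $2$ by Kadets--Snobar, so the problem concerns $m\le n$.

\smallskip\noindent{\bf Some history.}
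Ryll and Wojtaszczyk \cite{RW} computed $\bl(\PP_m(\ell_2^n))$, and the work of Defant and Frerick \cite{DF} gives the order $(n/m)^{\min\{1/2,1/r'\}}$ for $\ell_r^n$. A systematic theory is due to Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite{memoir} (see also \cite{local}). For lattices with enough symmetries they proved
\begin{equation}\label{old}
\frac{\bl(X^*)}{em}\le\bl(\PP_m(X))^{1/m}\le e\,\bl(X^*),
\end{equation}
which leaves a gap of order $m$. They closed this gap for $2$-convex lattices and for part of the Lorentz scale $\ell^n_{r,s}$, often under restrictions on $m$ and $n$.

Defant, Galicer and Masty{\l}o \cite{DGM} recently completed the Lorentz scale. The order is that of $\ell_r^n$, except for $r=2<s$, where it is $\big((n/m)/\log(e+\log(n/m))\big)^{1/2}$. The linear case of the latter result is due to Kwapie\'n and Sch\"utt \cite{KS} and to N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{NPS}. For fixed degree, leading constants on $\ell_r^n$, $r\ge2$, and on some related symmetric spaces were found by Defant and Masty{\l}o \cite{DM}.

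\smallskip\noindent{\bf Aim.}
We want to pass from the scale $\ell^n_{r,s}$ to all symmetric spaces. Let $X$ be symmetric, let $1\le m\le n$, and put
\[
k=\lfloor n/m\rfloor,\qquad N=\lfloor\log_2k\rfloor,\qquad \delta=1+\frac{\log k}{m}.
\]
Write $y^{[m]}$ for the vector in which each coordinate of $y$ is repeated $m$ times (followed by zeros if necessary), and $y^*$ for the decreasing rearrangement of $|y|$. Our answers are expressed in terms of the symmetric space
\[
Y=(\CC^k,\|\cdot\|_Y),\qquad \|y\|_Y=\|y^{[m]}\|_X,
\]
and the functional
\[
K_t(y)=\inf\{\|y'\|_1+\sqrt t\,\|y''\|_2: y=y'+y''\},\qquad t>0 .
\]
By Holmstedt's formula \cite{Ho}, $K_t(y)\sim\sum_{i\le t}y_i^*+\sqrt t\,(\sum_{i>t}y_i^{*2})^{1/2}$.

Let $Q$ be the set of probability vectors $q=(q_0,\dots,q_N)$ whose entries are multiples of $1/m$. Omitting the factors with $q_\nu=0$, define
\[
G(q)=\max_{x\in B_Y}\prod_{\nu=0}^N(x^*_{2^\nu})^{q_\nu},\qquad
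A(q,y)=\frac1{G(q)}\prod_{\nu=0}^NK_{kq_\nu2^{-\nu}}(y)^{q_\nu},
\]
and
\[
\Psi=\min_{q\in Q}\,\max_{y\in B_Y}A(q,y),\qquad
\tPsi=\min_{\mu}\,\max_{y\in B_Y}\Big(\sum_{q\in Q}\mu(q)A(q,y)^m\Big)^{1/m},
\]
where $\mu$ runs through the probability measures on $Q$.

Finally, take $M$ vectors in $B_Y$, arrange the moduli of their $Mk$ coordinates in decreasing order, and keep every $M$th term. Let $D(Y)$ be the supremum, over all $M$, of the norms in $Y$ of the vectors so obtained. This is a discrete form of the $D$-convexity constant, introduced by Kalton and studied by Montgomery-Smith and Semenov \cite{MS}. Always $1\le D(Y)\le N+1$.

\begin{thmA}\label{main}
Let $X$ be symmetric, $1\le m\le n$ and $\Lambda_T(m,n)\subset J\subset\Lambda(\le m,n)$. Put $L=\bl(\PP_J(X))^{1/m}$. Then, with absolute constants:
\begin{itemize}
\item[(i)] $\max\{\Psi/\delta,\ \tPsi/\sqrt\delta\}\prec L\prec\tPsi\le\Psi$. In particular,
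\[
L\sim\Psi\qquad\text{whenever } m\ge\log(n/m).
\]
\item[(ii)] If $X$ is a Lorentz space $d^n(\omega,p)$, that is, $\|z\|=(\sum_i\omega_iz_i^{*p})^{1/p}$ with $\omega$ non-increasing and $1\le p<\infty$, then $L\sim\tPsi$ for all $m$ and $n$.
\item[(iii)] With $D=\min\{m,D(Y)\}$ we have $\bl(Y^*)/D\prec L\prec D\,\bl(Y^*)$. In particular, if $X$ is an Orlicz or a Marcinkiewicz space, then $L\sim\bl(Y^*)$ for all $m$ and $n$.
\end{itemize}
\end{thmA}

No regularity of the weight or of the Orlicz function is assumed. On the scale $\ell^n_{r,s}$, the projection estimates of \cite{DGM} amount to $L\sim\bl(Y^*)$, with constants depending on $r$ and $s$. One may therefore expect this rule to hold for all symmetric spaces. It does not.

\begin{thmA}\label{example}
Let $0<a<1/2$, $m\ge1$, $k\ge2$ and $d=\min\{m,\log k\}$. There is a symmetric space $X$ of dimension $mk$ such that, with constants depending only on $a$,
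\[
L\sim\frac{\sqrt k}{\log k}\,d^{1-a},\qquad \Psi\sim\delta L,\qquad \bl(Y^*)\prec\frac{\sqrt k}{\log k}.
\]
\end{thmA}

Thus the factor $\delta$ in (i) is optimal for all $m$ and $k$, and $L/\bl(Y^*)$ can be nearly as large as (iii) allows. Our last result removes the hypotheses on $X$ from \eqref{old}.

\begin{thmA}\label{general}
For every finite dimensional complex Banach space $X$ and every $m$,
\[
\bl(\PP_m(X))^{1/m}\ge\frac{\bl(X^*)}{3m}.
\]
The order $1/m$ is optimal, even among symmetric spaces.
\end{thmA}

One case is not completely settled. For a general symmetric space and $1\ll m\ll\log k$, Theorem~\ref{main} determines $L$ only up to a factor $\min\{\sqrt\delta,m\}\prec(\log ek)^{1/3}$. In that range the only formula we have with an absolute constant is the variational one of Theorem~\ref{square}.

\smallskip\noindent{\bf Outlook.}
Section~\ref{prelim} contains the preliminaries. Section~\ref{sec-square} expresses $\bl(\PP_J(X))$ through a square function, for any lattice and any index set. Section~\ref{sec-blocks} reduces the symmetric case to multilinear forms on $m$ disjoint blocks. Theorem~\ref{main} is proved in Sections~\ref{sec-dyadic} and~\ref{sec-linear}, Theorem~\ref{example} in Section~\ref{sec-example}, and Theorem~\ref{general} in Section~\ref{sec-general}. Disjoint blocks and averages over types of monomials are also used for $\ell^n_{2,s}$ in \cite{DGM}. Our proofs do not depend on that paper.

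\section{General preliminaries}\label{prelim}

The letter $C$ denotes absolute constants, which may change from line to line. We write $[n]=\{1,\dots,n\}$, and $B_X^+$ for the set of non-negative vectors in the closed unit ball. Indices in $\{0,1\}^n$ are identified with sets $S\subset[n]$, so that $z^S=\prod_{i\in S}z_i$.

\subsection{Symmetric spaces}
Let $\varphi_X(j)=\|\one_{[j]}\|_X$ be the fundamental function of the symmetric space $X$. Rescaling the norm changes none of the quantities in Theorem~\ref{main}, so \emph{we normalize by $\varphi_X(m)=1$}. Then $\|e_1\|_Y=1$. Averaging over permutations and using $z_i\le e^{z_i}$, we get for $z\in B_X^+$
\begin{equation}\label{top}
z_1^*+\dots+z_m^*\le m,\qquad z^S\le e^m\quad\text{if }|S|\le m .
\end{equation}

We regard the first $mk$ coordinates of $z$ as an $m\times k$ array with rows $z^{(1)},\dots,z^{(m)}$. For a non-negative $M\times k$ array $z$, and also for $z\in\RR^n_+$ with $M=m$, put $\bar z=(z^*_M,z^*_{2M},\dots,z^*_{kM})$. Then
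\begin{equation}\label{bar}
\bar z^{[M]}\le z^*,\qquad (z^*_{M+t})_{t\ge1}\le\bar z^{[M]}.
\end{equation}
In particular, $\bar z\in B_Y^+$ whenever $z\in B_X^+$. We also use the number
\[
\theta=\|\mathrm{id}:Y\to\ell_2^k\|\ge1 .
\]

\subsection{The $K$-functional}
The functional $K_t$ is a symmetric lattice norm on finite families. It satisfies $K_1=\|\cdot\|_2$ and $K_t\le K_{ct}\le\sqrt c\,K_t$ for $c\ge1$, and it equals $\|\cdot\|_1$ on families with at most $t$ entries. If $a$ is the concatenation of $a^{(1)},\dots,a^{(M)}$ and $b$ is any family, then
\begin{equation}\label{K}
\sum_{l}K_t(a^{(l)})\le K_{Mt}(a)\le2M\max_lK_t(a^{(l)}),\qquad K_{Mt}(b^{[M]})=MK_t(b).
\end{equation}
For the lower bounds on $K_{Mt}$, restrict a decomposition to the $M$ pieces and apply Cauchy--Schwarz. For the upper bounds, concatenate optimal decompositions of the pieces.

For $y,w\in\RR_+^k$ let $y\otimes w=(y_iw_j)_{i,j}$ and
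\[
\Phi(y,w)=K_k(y\otimes w).
\]
Up to constants and normalization, this is the expression by which Kwapie\'n and Sch\"utt \cite{KS} describe averages over permutations. From the above,
\begin{equation}\label{Phi}
\Phi(e_1,w)=\|w\|_1,\qquad\Phi(y,\one_{[j]})=jK_{k/j}(y),\qquad\Phi(\one_{[k]},w)=k\|w\|_2 .
\end{equation}

\begin{lemma}\label{merge}
Let $z$ be a non-negative $M\times k$ array with $z_1^*+\dots+z^*_M\le M$. Then
\[
\frac1M\sum_{l=1}^M\Phi(z^{(l)},w)\le2\,\Phi(e_1+\bar z,w),\qquad w\in\RR^k_+ .
\]
\end{lemma}

\begin{proof}
Separate the $M$ largest entries of $z$ from the others. By \eqref{K} and \eqref{bar},
\[
\sum_l\Phi(z^{(l)},w)\le K_{Mk}(z\otimes w)\le M\|w\|_1+K_{Mk}(\bar z^{[M]}\otimes w)=M\Phi(e_1,w)+M\Phi(\bar z,w).\qedhere
\]
\end{proof}

\subsection{Sampling}
A \emph{sample} of $y\in\RR_+^k$ is a sequence $\xi_t=y_{U_t}$, where $U_1,U_2,\dots$ are independent and uniform on $[k]$. Part (a) below is a special case of an inequality of Johnson and Schechtman \cite{JS}. We include its short proof.

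\begin{lemma}\label{sample}
Let $\xi$ be a sample of $y\in B_Y^+$.
\begin{itemize}
\item[(a)] $K_k(y\otimes w)\le13k\,\EE\|(w_t\xi_t)_t\|_2$ for every finite non-negative sequence $w$.
\item[(b)] $\EE\|(\xi_1,\dots,\xi_n)\|_X^m\le C^m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $f_t=w_t\xi_t$ and $\tau=4\,\EE\|f\|_2$, and assume $\tau>0$. Then $\mathbb P(\max_tf_t\le\tau)\ge3/4$. The events that $f_t$ is the only term above $\tau$ are disjoint, so independence gives
\[
\tfrac34\sum_t\EE f_t\one_{f_t>\tau}\le\tau/4 .
\]
The variable $Z=\sum_tf_t^2\one_{f_t\le\tau}$ has variance at most $\tau^2\EE Z$. If $\EE Z\ge8\tau^2$, Chebyshev's inequality gives $\mathbb P(Z\ge4\tau^2)\ge1/2$ and hence $\EE\|f\|_2\ge\tau$, which is false. So $\EE Z\le8\tau^2$, and splitting $y\otimes w$ at the level $\tau$ yields
\[
K_k(y\otimes w)\le k\sum_t\EE f_t\one_{f_t>\tau}+k(\EE Z)^{1/2}\le(\tfrac13+\sqrt8)k\tau\le13k\,\EE\|f\|_2 .
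\]

(b) Assume that $y$ is decreasing. Put $n_i=|\{t\le n:U_t\le i\}|$ and $R=\max_i\lceil n_i/(mi)\rceil$. Then $\xi_t^*\le y_{\lceil t/(Rm)\rceil}$ for $t\le n$. Splitting the indices $t$ into residue classes modulo $R$, we get $\|(\xi_t)_{t\le n}\|_X\le R$. Since $n\le2mk$, we have $\EE e^{n_i}\le e^{4mi}$. Therefore
\[
\mathbb P(R>j)\le\sum_{i\ge1}e^{-(j-4)mi}\le2e^{-(j-4)m}
\]
for all integers $j\ge5$, and $\EE R^m\le C^m$.
\end{proof}

\section{Square function formula}\label{sec-square}

In this section $X=(\CC^n,\|\cdot\|)$ is any Banach lattice. A \emph{scheme} for $J$ consists of a random vector $u\in B_X^+$ and integrable random weights $W_\alpha\ge0$, defined on the same probability space, such that
\[
\EE\,W_\alpha u^\alpha\ge1\qquad\text{for all }\alpha\in J .
\]
Its \emph{cost} is $\sup_{z\in B_X^+}\EE\|(W_\alpha z^\alpha)_{\alpha\in J}\|_2$. Let $\Gamma(J)$ be the infimum of the costs of all schemes.

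\begin{theorem}\label{square}
If $J\subset\Lambda(\le m,n)$, then $\,2^{-m/2}\,\Gamma(J)\le\bl(\PP_J(X))\le\Gamma(J)$.
\end{theorem}

The upper bound is an averaging construction in the spirit of Rudin; compare the random pairs of \cite[Theorem~2.1]{DM}. The lower bound uses Weissler's inequality
\[
\|P\|_{L_2(\mathbb T^n)}\le2^{m/2}\|P\|_{L_1(\mathbb T^n)}
\]
for analytic polynomials of degree at most $m$ (see \cite{We} and \cite[Theorem~8.10]{book}), as is done for $X=\ell^n_\infty$ in \cite[Chapter~2]{memoir}.

\begin{proof}
Given a scheme, scale the weights down so that $\EE W_\alpha u^\alpha=1$. Then
\[
\mathbf Pf(z)=\EE\int_{\mathbb T^n}f(u\zeta)\sum_{\alpha\in J}W_\alpha z^\alpha\bar\zeta^\alpha\,d\zeta
\]
defines a projection from $C(\overline B_X)$ onto $\PP_J(X)$. By Cauchy--Schwarz on $\mathbb T^n$, its norm is at most the cost.

Conversely, any projection has the form $\mathbf Pf(z)=\sum_{\alpha\in J}z^\alpha\int fg_\alpha\,d\mu$, where $\mu$ is a probability measure on $\overline B_X$ and $g_\alpha\in L_1(\mu)$. For $z\in B_X^+$ and $\zeta\in\mathbb T^n$ we have $\int|\sum_\alpha g_\alpha z^\alpha\zeta^\alpha|\,d\mu\le\|\mathbf P\|$. Integration in $\zeta$ and Weissler's inequality give
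\[
\int\|(g_\alpha z^\alpha)_\alpha\|_2\,d\mu\le2^{m/2}\|\mathbf P\|.
\]
Since $\int x^\alpha g_\alpha(x)\,d\mu(x)=1$, the choice $u=|x|$, $W_\alpha=|g_\alpha(x)|$ is a scheme.
\end{proof}

Clearly $\Gamma$ increases with $J$. Hence $\bl(\PP_I(X))\le2^{m/2}\bl(\PP_J(X))$ for all $I\subset J\subset\Lambda(\le m,n)$, regardless of the norm of the projection that annihilates the coefficients outside $I$. We need three further properties. The right side of (c) is the polynomial projection constant of \cite[Chapter~9]{memoir}.

\begin{lemma}\label{rules}
\begin{itemize}
\item[(a)] $\Gamma(I\cup J)\le\Gamma(I)+\Gamma(J)$.
\item[(b)] $\Gamma(I+J)\le2^m\Gamma(I)\Gamma(J)$ if $I+J\subset\Lambda(\le m,n)$.
\item[(c)] $\Gamma(J)\le\max_{z\in B_X^+}\sum_{\alpha\in J}c_X(\alpha)z^\alpha$, where $c_X(\alpha)^{-1}=\max_{u\in B_X^+}u^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose one of two schemes with probability $1/2$ and double its weights.

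(b) Take independent schemes $(u',W')$ and $(u'',W'')$ for $I$ and $J$. Fix one decomposition $\alpha=\alpha'+\alpha''$ of each $\alpha\in I+J$, and put $u=(u'+u'')/2$ and $W_\alpha=2^mW'_{\alpha'}W''_{\alpha''}$.

(c) Choose $\alpha\in J$ uniformly, let $u$ maximize $u^\alpha$, put $W_\alpha=|J|c_X(\alpha)$, and let the other weights vanish.
\end{proof}

\section{Multilinear building blocks}\label{sec-blocks}

From here to the end of Section~\ref{sec-example}, $X$ is symmetric. For $0\le a\le m$, let $T_a$ be the family of sets consisting of one point from each of the first $a$ rows. We identify $T_a$ with $[k]^a$ and write $z_\bi=\prod_{l\le a}z^{(l)}_{i_l}$.

\begin{theorem}\label{reduction}
If $T_m\subset J\subset\Lambda(\le m,n)$, then $\bl(\PP_J(X))^{1/m}\sim\Gamma(J)^{1/m}\sim\Gamma(T_m)^{1/m}$.
\end{theorem}

The proof uses the decomposition of an index into a tetrahedral and an even part, which comes from \cite{GMMS}.

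\begin{proof}
By Theorem~\ref{square} it suffices to show that $\Gamma(\Lambda(\le m,n))\le C^m\Gamma(T_m)$. The set $\Lambda(\le m,n)$ is the union of the sets $\Lambda_T(a,n)+2\Lambda(b,n)$ with $a+2b\le m$. In view of Lemma~\ref{rules} and $\theta\ge1$, it is enough to prove
\begin{equation}\label{three}
\Gamma(\Lambda_T(a,n))\le C^m\Gamma(T_a),\qquad
\Gamma(2\Lambda(b,n))\le C^m\theta^{2b},\qquad
\theta^{m-a}\Gamma(T_a)\le C^m\Gamma(T_m).
\end{equation}

A random permutation of $[n]$ sends a given set of size $a$ into $T_a$ with probability
\[
p=k^a\Big/\binom na\ge\frac{a!}{(2m)^a}\ge e^{-2m}.
\]
Permuting a scheme for $T_a$ at random and dividing its weights by $p$ proves the first estimate.

For the second we apply Lemma~\ref{rules}(c), where we may assume that $z$ is decreasing. Split $\beta\in\Lambda(b,n)$ as $\beta'+\beta''$, with $\beta'$ supported in $[m]$ and $\beta''$ outside $[m]$. The vector $(z+\one_{\operatorname{supp}\beta''})/2$ lies in $B_X^+$, and so
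\[
c_X(2\beta)z^{2\beta}\le2^mz^{2\beta''}.
\]
There are at most $4^m$ choices of $\beta'$. By \eqref{top} and \eqref{bar} we have $z_i\le1$ for $i>m$, and $\sum_{i>m}z_i^2\le m\theta^2$. The second estimate now follows from
\[
\sum_{|\beta''|\le b}z^{2\beta''}\le(2\theta^2)^b\prod_{i>m}\Big(1-\frac{z_i^2}{2\theta^2}\Big)^{-1}\le(2\theta^2)^be^m .
\]

For the third, let $(u,W)$ be a scheme for $T_m$, indexed by $(\bi,\bj)\in[k]^a\times[k]^{m-a}$. By \eqref{top}, the same $u$ and the weights $W'_\bi=e^mk^{a-m}\sum_\bj W_{\bi,\bj}$ form a scheme for $T_a$. Fix $z\in B_X^+$, and take $y\in B_Y^+$ with $\|y\|_2=\theta$. Let the array $\tilde z$ agree with $z$ in the first $a$ rows, and let its other rows be independent uniform cyclic shifts of $y$. Then $\|\tilde z\|_X\le2$. Moving the shifts from $y$ to the index $\bj$ of $W$ and using convexity, we obtain
\[
\EE_{\rm shifts}\big\|(W_{\bi,\bj}\tilde z_{\bi,\bj})\big\|_2\ge e^{-m}\big\|(W'_\bi z_\bi\,y_{j_1}\cdots y_{j_{m-a}})_{\bi,\bj}\big\|_2=e^{-m}\theta^{m-a}\|(W'_\bi z_\bi)\|_2 .
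\]
Thus $\theta^{m-a}$ times the new cost is at most $(2e)^m$ times the old one.
\end{proof}

In particular, the order of $L$ in Theorem~\ref{main} does not depend on $J$. Our upper bounds come from the following construction.

\begin{proposition}\label{upper}
Let $(x^{(l)},w^{(l)})_{l\le m}$ be jointly distributed pairs in $\RR^k_+\times\RR^k_+$ taking finitely many values. Assume that $\langle x^{(l)},w^{(l)}\rangle=1$ and that the array $x$ with rows $x^{(l)}$ satisfies $\|x\|_X\le R$. Then
\[
L\prec R\,\max_{y\in B_Y^+}\Big(\EE\prod_{l=1}^m\Phi(y,w^{(l)})\Big)^{1/m}.
\]
\end{proposition}

\begin{proof}
Apply an independent uniform cyclic shift to each pair, and then permute the $m$ pairs uniformly. With the resulting arrays put $u=x/R$ and $W_\bi=(Rk)^mw_\bi$. Averaging over the shifts shows that $\EE W_\bi u_\bi=1$, so this is a scheme for $T_m$.

Fix an array $z\in B^+_X$. The norm $\|(W_\bi z_\bi)\|_2$ factors over the rows. For $v,w\in\RR^k_+$, the $k$ cyclic diagonals partition $v\otimes w$, so \eqref{K} with $t=1$ gives $\sum_{h\in[k]}\|(v_iw_{i+h})_i\|_2\le\Phi(v,w)$. Hence the mean of $\|(W_\bi z_\bi)\|_2$ over the shifts and the permutation is at most
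\[
\frac{R^m}{m!}\sum_{\pi}\prod_l\Phi(z^{(\pi l)},w^{(l)})
\le\frac{R^m}{m!}\prod_l\sum_{l'}\Phi(z^{(l')},w^{(l)})
\le(4eR)^m\prod_l\Phi(y,w^{(l)}).
\]
Here $y=(e_1+\bar z)/2\in B_Y^+$, and we used Lemma~\ref{merge}. Take expectations and apply Theorem~\ref{reduction}.
\end{proof}

For lower bounds we test a scheme on a sample. Suppose that $(u,W)$ is a scheme of cost $\gamma$ for a subset of $\Lambda(m,n)$, and that $\xi$ is an independent sample of some $y\in B_Y^+$. By homogeneity and Lemma~\ref{sample}(b),
\begin{equation}\label{test}
\EE\|(W_\alpha\xi^\alpha)_\alpha\|_2\le C^m\gamma .
\end{equation}

\begin{proposition}\label{lower}
If $y\in B_Y^+$ and $\eta>0$ satisfy $\Phi(y,w)\ge\eta\|w\|_{Y^*}$ for all $w\in\RR_+^k$, then $L\succ\eta$.
\end{proposition}

\begin{proof}
For $v\in\RR^k_+$ let $[v]=\max\{\langle v,w\rangle:w\ge0,\ \Phi(y,w)\le1\}$. We first show that every array $u\in B_X^+$ satisfies
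\begin{equation}\label{rows}
\sum_{l=1}^m[u^{(l)}]\le3m/\eta .
\end{equation}
Choose $w^{(l)}$ attaining $[u^{(l)}]$, and let $w$ be the array with these rows. Its entries are at most $\max_l\|w^{(l)}\|_{Y^*}\le1/\eta$. By \eqref{bar} and \eqref{K},
\[
m\,\Phi(y,\bar w)\le K_{mk}(y\otimes w)\le2m,
\]
so $\|\bar w\|_{Y^*}\le2/\eta$. Now \eqref{top} and \eqref{bar} give
\[
\sum_l[u^{(l)}]\le\sum_tu_t^*w_t^*\le m/\eta+m\langle\bar u,\bar w\rangle\le3m/\eta .
\]

Let $\xi$ be a sample of $y$. By Lemma~\ref{sample}(a), $\langle v,w\rangle\le13k[v]\,\EE\|(w_i\xi_i)\|_2$ for all $v,w\in\RR_+^k$. Apply this to one row after another, each time conditioning on the rows of $\xi$ already used. For all weights $W_\bi\ge0$ we get
\[
\sum_{\bi}W_\bi u_\bi\le(13k)^m\prod_l[u^{(l)}]\;\EE\|(W_\bi\xi_\bi)\|_2\le(39k/\eta)^m\,\EE\|(W_\bi\xi_\bi)\|_2 ,
\]
where the last step uses \eqref{rows} and the inequality of the means. For a scheme for $T_m$ the left side has expectation at least $k^m$. So \eqref{test} gives $\Gamma(T_m)\ge(\eta/C)^m$.
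\end{proof}

\begin{corollary}\label{fundamental}
For every symmetric $X$ and $m\le n$,
\[
\frac1\theta\,\frac{n\,\varphi_X(m)}{m\,\varphi_X(n)}\prec L\prec\min\Big\{\frac{n\,\varphi_X(m)}{m\,\varphi_X(n)},\ \sqrt{\frac nm}\Big\}.
\]
\end{corollary}

\begin{proof}
The quotient involving $\varphi_X$ is equivalent to $k/\varphi_Y(k)$. For $y=\one_{[k]}/\varphi_Y(k)$, formula \eqref{Phi} gives $\Phi(y,w)\ge k\|w\|_{Y^*}/(\theta\varphi_Y(k))$, and Proposition~\ref{lower} applies. For the first upper bound take $x^{(l)}=w^{(l)}=e_1$ in Proposition~\ref{upper}, and note that $\Phi(y,e_1)=\|y\|_1\le k/\varphi_Y(k)$ on $B_Y^+$. The second is the Kadets--Snobar bound.
\end{proof}

\section{Dyadic formula}\label{sec-dyadic}

We now prove parts (i) and (ii) of Theorem~\ref{main}. For $q\in Q$ we abbreviate $m_\nu=mq_\nu$ and $t_\nu=kq_\nu2^{-\nu}$. Sums and products run over the $\nu$ with $q_\nu>0$. Note that
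\begin{equation}\label{count}
|Q|=\binom{m+N}m\le(C\delta)^m .
\end{equation}

\subsection{The upper estimate}
\begin{proof}[Proof of $L\prec\tPsi$]
Fix $q\in Q$ and a decreasing $x\in B_Y^+$ attaining $G(q)$. Put $j_\nu=\min\{k,\lceil2^\nu/q_\nu\rceil\}$. For each $\nu$ take $m_\nu$ copies of the pair
\[
\Big(x_{2^\nu}\one_{[j_\nu]},\ \frac{\one_{[j_\nu]}}{j_\nu x_{2^\nu}}\Big).
\]
In the array of first components, the copies belonging to $\nu$ occupy $m_\nu j_\nu\le m2^{\nu+1}$ places. The vector $x^{[m]}$ is at least $x_{2^\nu}$ at the positions in $(m2^{\nu-1},m2^\nu]$. These sets of positions are disjoint and have at least $m2^{\nu-1}$ elements. Hence the array is a sum of four vectors dominated by permutations of $x^{[m]}$, and its norm is at most $4$.

Since $k/j_\nu\le\max\{1,t_\nu\}$, we have $K_{k/j_\nu}\le e^{1/t_\nu}K_{t_\nu}$. Moreover $\sum_\nu q_\nu/t_\nu=\sum_\nu2^\nu/k\le2$. By \eqref{Phi}, the second components satisfy
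\[
\prod_l\Phi(y,w^{(l)})=\prod_\nu\Big(\frac{K_{k/j_\nu}(y)}{x_{2^\nu}}\Big)^{m_\nu}\le e^{2m}A(q,y)^m .
\]
Choose $q$ at random according to an optimal $\mu$ and apply Proposition~\ref{upper}. The inequality $\tPsi\le\Psi$ is obtained by taking point masses for $\mu$.
\end{proof}

\subsection{The lower estimates}
These rest on the following lemma.

\begin{lemma}\label{types}
For every $u\in B_X^+$ there is a partition $(\mathcal S_q)_{q\in Q}$ of $\Lambda_T(m,n)$, with some classes possibly empty, such that
\[
A(q,y)^m\sum_{S\in\mathcal S_q}W_Su^S\le(Ck)^m\,\EE\|(W_S\xi^S)_{S\in\mathcal S_q}\|_2
\]
for all $q\in Q$, all numbers $W_S\ge0$, and all $y\in B_Y^+$ with sample $\xi$. If the coordinates of $u$ take at most $m+1$ values, then at most $4^m$ classes are non-empty.
\end{lemma}

\begin{proof}
We may assume that $u$ is decreasing. Put $x=e_1+\bar u\in2B_Y^+$. For $t\in[n]$ let $\nu(t)$ be the largest $\nu\le N$ with $u_t\le x_{2^\nu}$, and $\nu(t)=0$ if there is none. Put $I_\nu=\{t:\nu(t)=\nu\}$. If $m2^{\nu+1}\le t\le n$, then $\nu(t)\ge\nu+1$. Hence $|I_\nu|\le m2^{\nu+1}$. Define
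\[
\mathcal S_q=\{S:|S\cap I_\nu|=m_\nu\text{ for }0\le\nu\le N\}.
\]
As $\nu(t)$ depends only on the value $u_t$, the last assertion follows from $\binom{2m}m\le4^m$. Using \eqref{top} on $I_0$ and $x_1\ge1$, we get
\begin{equation}\label{uS}
u^S\le e^m\prod_\nu x_{2^\nu}^{m_\nu}\le(2e\,G(q))^m,\qquad S\in\mathcal S_q .
\end{equation}

Fix $q$ and put $j_\nu=\lceil2^{\nu+1}/q_\nu\rceil$. Enlarge each $I_\nu$ with $q_\nu>0$ by new points until it has exactly $m_\nu j_\nu$ elements. Extend the sample to these points, enlarge $\mathcal S_q$ accordingly, and give the new sets weight zero. The function $W\mapsto\EE\|(W_S\xi^S)_{S\in\mathcal S_q}\|_2$ is convex. It is also invariant under permutations within each $I_\nu$, and these act transitively on $\mathcal S_q$. So it does not increase when each weight is replaced by the mean weight, which is
\[
\prod_\nu\binom{m_\nu j_\nu}{m_\nu}^{-1}\sum_SW_S\ge\prod_\nu(ej_\nu)^{-m_\nu}\sum_SW_S .
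\]
Now cut $I_\nu$ into $m_\nu$ pieces of size $j_\nu$, and keep only the sets $S$ with one point in each piece. Independence, Lemma~\ref{sample}(a) and \eqref{K} give
\[
\EE\|(W_S\xi^S)_{S\in\mathcal S_q}\|_2\ge\sum_SW_S\prod_\nu\Big(\frac{\EE\|(\xi_t)_{t\le j_\nu}\|_2}{ej_\nu}\Big)^{m_\nu}\ge\sum_SW_S\prod_\nu\Big(\frac{K_{k/j_\nu}(y)}{13ek}\Big)^{m_\nu}.
\]
Since $k/j_\nu\ge t_\nu/3$, this and \eqref{uS} prove the lemma.
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorem~\ref{main}(i)]
For each $q$ let $\xi_q$ be a sample of a vector in $B_Y^+$ that maximizes $A(q,\cdot)$. By Lemma~\ref{types}, for all $u\in B_X^+$ and $W\ge0$,
\[
\Psi^m\sum_SW_Su^S\le(Ck)^m\sum_{q\in Q}\EE\|(W_S\xi_q^S)_S\|_2 .
\]
Integrate this over a scheme for $\Lambda_T(m,n)$ of cost $\gamma$. Then $\EE\sum_SW_Su^S\ge\binom nm\ge k^m$, so \eqref{test} gives $\Psi^m\le C^m|Q|\gamma$. By \eqref{count} and Theorem~\ref{reduction}, $\Psi\prec\delta L$.

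By the minimax theorem there is a probability measure $\sigma$ on $B_Y^+$ such that $\int A(q,y)^md\sigma(y)\ge\tPsi^m$ for all $q$. Choose $y$ according to $\sigma$, let $\xi$ be a sample of it, and put $\mathcal N(W)=\EE\|(W_S\xi^S)_S\|_2$. Lemma~\ref{types} and Cauchy--Schwarz yield
\begin{equation}\label{mixed}
\tPsi^m\sum_SW_Su^S\le(Ck)^m\sqrt{\kappa(u)}\;\mathcal N(W),
\end{equation}
where $\kappa(u)\le|Q|$ is the number of non-empty classes. Integrating over a scheme as before, we get $\tPsi\prec\sqrt\delta\,L$.
\end{proof}

\subsection{Lorentz spaces with arbitrary weights}
\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let first $p\le2$. It suffices to prove \eqref{mixed} without the factor $\sqrt{\kappa(u)}$. Assume that $u\in B_X^+$ is decreasing, and put $u_{n+1}=0$. Then
\[
u^p=\sum_j(u_j^p-u_{j+1}^p)\one_{[j]},\qquad\sum_j(u_j^p-u_{j+1}^p)\varphi_X(j)^p=\|u\|^p\le1 .
\]
So $u^p$ is the mean of a random vector whose values are $0$ and the vectors $\one_{[j]}/\varphi_X(j)^p$. Let $v^p$ be the average of $m$ independent copies of this random vector. Then $v\in B_X^+$, and $v$ takes at most $m+1$ values, so $\kappa(v)\le4^m$.

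Expand $(v^S)^p$ and keep only the terms in which different points of $S$ use different copies. This gives $\EE(v^S)^p\ge m!\,m^{-m}(u^S)^p$. Since $p\le2$,
\[
u^S\le e^m\rho_S,\qquad\text{where }\rho_S=\big(\EE(v^S)^2\big)^{1/2}.
\]
Put $W'_S=W_Sv^S/\rho_S$, and $W_S'=0$ if $\rho_S=0$. Then $\sum_SW_S\rho_S=\EE_v\sum_SW'_Sv^S$. As $\EE_v(W_S')^2\le W_S^2$, Jensen's inequality gives $\EE_v\,\mathcal N(W')\le\mathcal N(W)$. Applying \eqref{mixed} to $(v,W')$ and averaging, we conclude that
\[
\tPsi^m\sum_SW_Su^S\le(Ck)^m\mathcal N(W).
\]

If $p>2$, then $Y$ is $2$-convex with constant one. Averaging $|y|^2$ over permutations gives $\theta\varphi_Y(k)\le\sqrt k$, so $L\succ\sqrt k$ by Corollary~\ref{fundamental}. For $q=(0,\dots,0,1)$ we have $t_N<2$ and $G(q)\ge1/\varphi_Y(k)$. Hence $\tPsi\le\Psi\le\sqrt2\,\theta\varphi_Y(k)\prec L$.
\end{proof}

\section{Polynomial vs linear projection constants}\label{sec-linear}

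We prepare the proof of Theorem~\ref{main}(iii) with two lemmas. The first is a minimax form of the classical approach to projection constants of symmetric spaces; compare \cite{KS}. Let $\Sigma=\{w\in\RR^k_+:\|w\|_{Y^*}=1\}$. By the minimax theorem,
\[
V:=\min_\mu\max_{y\in B_Y^+}\int_\Sigma\Phi(y,w)\,d\mu(w)=\max_\sigma\min_{w\in\Sigma}\int_{B_Y^+}\Phi(y,w)\,d\sigma(y),
\]
where $\mu$ and $\sigma$ are probability measures. Since $\Phi$ is uniformly continuous, at the price of a factor $2$ we may take $\mu$ and $\sigma$ to be uniform on finite families.

\begin{lemma}\label{linear}
$V\sim\bl(Y^*)$.
\end{lemma}

\begin{proof}
We apply the previous results to the space $Y$ in degree one, where $\PP_1(Y)=Y^*$. Choose $w$ according to $\mu$, and $x\in B_Y^+$ with $\langle x,w\rangle=1$. Proposition~\ref{upper} gives $\bl(Y^*)\prec V$.

Conversely, take a scheme $(u,W)$ for $\Lambda(1,k)$ of cost at most $2\bl(Y^*)$. Then $\EE\|W\|_{Y^*}\ge k$. By Lemma~\ref{sample}(a) and \eqref{test}, $\EE\,\Phi(y,W)\prec k\bl(Y^*)$ for all $y\in B_Y^+$. Let $\mu$ be the law of $W/\|W\|_{Y^*}$ under the probability with density proportional to $\|W\|_{Y^*}$. This measure shows that $V\prec\bl(Y^*)$.
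\end{proof}

For function spaces, the $D$-convexity of Orlicz and Marcinkiewicz spaces is noted in \cite{MS}.

\begin{lemma}\label{Dconvex}
Always $D(Y)\le N+1$. If $X$ is an Orlicz space with the Luxemburg norm, or a Marcinkiewicz space, then $D(Y)=1$.
\end{lemma}

\begin{proof}
Let $x$ be an $M\times k$ array with rows in $B_Y^+$. Each row has fewer than $i$ entries above $1/\varphi_Y(i)$, so $\bar x_i\le1/\varphi_Y(i)$. Summing over dyadic intervals gives $\|\bar x\|_Y\le N+1$.

If $X$ is defined by an Orlicz function $F$, then $Y$ is defined by $mF$, and $\sum_iF(\bar x_i)\le\frac1M\sum_{l,i}F(x^{(l)}_i)$. So $\bar x\in B_Y$.

If $X$ is a Marcinkiewicz space, then $B_X=\{z:\sum_{t\le j}z_t^*\le\psi_0(j)\text{ for all }j\}$, with $\psi_0$ increasing and concave and $\psi_0(0)=0$. By concavity, $B_Y$ has the same form with $\psi(j)=\psi_0(mj)/m$. If $j_l$ of the $Mj$ largest entries of $x$ lie in row $l$, then $\sum_{i\le j}\bar x_i\le\frac1M\sum_l\psi(j_l)\le\psi(j)$.
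\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Choose $w^{(1)},\dots,w^{(m)}$ independently according to $\mu$, and $x^{(l)}\in B_Y^+$ with $\langle x^{(l)},w^{(l)}\rangle=1$. The array $x$ has norm at most $m$ by the triangle inequality. Its entries are at most $1$, so \eqref{bar} also gives $\|x\|_X\le1+D(Y)$. By Proposition~\ref{upper} and independence, $L\prec DV$.

For the lower estimate, take an $M\times k$ array $z$ with rows in $B_Y^+$ such that $\frac1M\sum_l\Phi(z^{(l)},w)\ge V/2$ on $\Sigma$. By Lemma~\ref{merge}, $\Phi(e_1+\bar z,w)\ge V/4$ on $\Sigma$, while $\|e_1+\bar z\|_Y\le1+D(Y)$. Proposition~\ref{lower} gives $L\succ V/D(Y)$.

Finally, $Y$ is isometric to a $1$-complemented subspace of $X$, by averaging over blocks. So Theorem~\ref{reduction} and the inequality of Theorem~\ref{general}, proved independently in Section~\ref{sec-general}, give $L\succ\bl(X^*)/m\ge\bl(Y^*)/m$. Lemmas~\ref{linear} and~\ref{Dconvex} complete the proof.
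\end{proof}

\begin{remark}
Away from the Hilbertian exponent only the fundamental function matters. Indeed, $\theta^2\le\sum_{i\le k}\varphi_Y(i)^{-2}$. So Corollary~\ref{fundamental} gives, with constants depending on $c$ and $\varepsilon>0$,
\[
L\sim\begin{cases}
\dfrac{n\,\varphi_X(m)}{m\,\varphi_X(n)}&\text{if }\varphi_X(j)/\varphi_X(i)\ge c\,(j/i)^{1/2+\varepsilon}\text{ for all }i\le j,\\[3mm]
\sqrt{n/m}&\text{if }\varphi_X(j)/\varphi_X(i)\le c\,(j/i)^{1/2-\varepsilon}\text{ for all }i\le j.
\end{cases}
\]
For example, take an Orlicz function equivalent to $t^r\log^\beta(1/t)$ near zero, with $1<r<2$ and $\beta\in\RR$. Then $L$ has the order $(n/m)^{1/r'}(\log em/\log en)^{\beta/r}$, which for $\beta\ne0$ is not a function of $n/m$.
\end{remark}

\begin{remark}
The projection estimates of \cite{DGM} for the ordinary degree can be recovered as follows, with constants depending on $r$ and $s$. For $X=\ell^n_{r,s}$, the norm of $Y$ is equivalent to that of $\ell^k_{r,s}$. The previous remark covers $r\ne2$, and Corollary~\ref{fundamental} covers $r=2\ge s$. For $r=2<s<\infty$, the $s$th power of the norm is equivalent to $\int_0^\infty d_y(t)^{s/2}t^{s-1}dt$, a convex functional of the distribution function $d_y$. Since $d_{\bar x}\le\frac1M\sum_ld_{x^{(l)}}$, the constant $D(Y)$ is bounded. For $s=\infty$ we have a Marcinkiewicz space. In both cases $L\sim\bl(\ell_{2,s'}^k)$, which has the order $(k/\log(e+\log k))^{1/2}$ by \cite{KS,NPS}.
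\end{remark}

\section{Optimality}\label{sec-example}

\begin{proof}[Proof of Theorem~\ref{example}]
In this proof the constants depend on $a$. Put
\[
\phi(t)=\max\{t^a,\ t^{1-a}k^{a-1/2}\},\qquad t>0 .
\]
The two terms agree at $t=\sqrt k$, and $c^a\le\phi(ct)/\phi(t)\le c^{1-a}$ for $c\ge1$. Let the closed unit ball of $X$ be the convex hull of the \emph{atoms}, the vectors $z\in\CC^{mk}$ with $|z|=\one_S/\phi(|S|/m)$ for some $S\ne\emptyset$. The norm $z\mapsto\phi(j/m)j^{-1}\sum_{t\le j}z_t^*$ is at most one on all atoms. Hence $\varphi_X(j)=\phi(j/m)$ and $\varphi_Y=\phi$.

Let $\mathcal D$ be the set of powers of two in $[1,\sqrt k]$. We claim that for $y\in B_Y$,
\begin{equation}\label{facts}
\sum_{\nu=0}^N\phi(2^\nu)y^*_{2^\nu}\prec1,\qquad\sum_{j\in\mathcal D}\phi(j)K_{k/j}(y)\prec\sqrt k .
\end{equation}
The two left sides are bounded by the values at $z=y^{[m]}$ of the norms
\[
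\sum_\nu\frac{\phi(2^\nu)}{m2^\nu}\sum_{t\le m2^\nu}z_t^*\qquad\text{and}\qquad\sum_{j\in\mathcal D}\frac{\phi(j)}mK_{mk/j}(z).
\]
It suffices to evaluate these at an atom with $|S|=mh$. The terms of the first sum are at most $\min\{2^\nu/h,h/2^\nu\}^a$. By \eqref{K}, $K_t(\one_S)=\min\{|S|,\sqrt{t|S|}\}$. Since $\phi(h)\ge h^{1-a}k^{a-1/2}$, the terms of the second sum are at most
\[
\sqrt k\,\min\{(hj/k)^a,(hj/k)^{a-1/2}\}.
\]
Summing geometric series proves \eqref{facts}.

\emph{Upper bounds.} Choose $j\in\mathcal D$ uniformly and put $x=\one_{[j]}/\phi(j)$ and $w=\phi(j)\one_{[j]}/j$. By \eqref{Phi} and \eqref{facts}, $\EE\,\Phi(y,w)\prec\sqrt k/\log k$ on $B_Y^+$. Lemma~\ref{linear} gives the bound for $\bl(Y^*)$. Now take $m$ independent copies of $(x,w)$. If $j$ occurs $m_j$ times, then the array of first components has norm at most
\[
\sum_{j\in\mathcal D}(m_j/m)^a\le\min\{m,|\mathcal D|\}^{1-a}\prec d^{1-a}.
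\]
Proposition~\ref{upper} yields
\begin{equation}\label{exupper}
L\prec d^{1-a}\sqrt k/\log k .
\end{equation}

\emph{Lower bound.} Fix $q\in Q$. Let $y_\nu\in B_Y^+$ maximize $K_{t_\nu}$, and put $g_\nu=\phi(2^\nu)K_{t_\nu}(y_\nu)$. The vector $y=\sum_\nu q_\nu y_\nu\in B_Y^+$ satisfies $K_{t_\nu}(y)\ge q_\nu K_{t_\nu}(y_\nu)$. By \eqref{facts} and the inequality of the means, $G(q)\prec\prod_\nu(q_\nu/\phi(2^\nu))^{q_\nu}$. Therefore
\[
A(q,y)\succ\prod_\nu g_\nu^{q_\nu}.
\]
To estimate $g_\nu$, test $K_{t_\nu}$ on $\one_{[i]}/\phi(i)$ with $i=\lfloor\max\{t_\nu,\sqrt k\}\rfloor$. Writing $h=2^\nu/\sqrt k$ and $b_\nu=\min\{h,1/h\}$, we get
\[
g_\nu\succ\sqrt k\,\max\{h^a,h^{1-a}\}\min\Big\{\Big(\frac{q_\nu}h\Big)^a,\Big(\frac{q_\nu}h\Big)^{1/2}\Big\}
\ge\sqrt k\,q_\nu^a\min\Big\{1,\frac{q_\nu}{b_\nu}\Big\}^{1/2-a}
\ge\sqrt k\,q_\nu^a\,e^{-b_\nu/q_\nu}.
\]
We have $\sum_\nu b_\nu\le4$. Also $\prod_\nu q_\nu^{q_\nu}\ge1/\min\{m,N+1\}$, because $q$ has at most $\min\{m,N+1\}$ non-zero entries. Hence $\Psi\succ\sqrt k\,d^{-a}$. Since $\delta\sim(\log k)/d$, Theorem~\ref{main}(i) gives
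\[
L\succ\Psi/\delta\succ d^{1-a}\sqrt k/\log k .
\]
By \eqref{exupper}, these three quantities are equivalent.
\end{proof}

\section{Arbitrary Banach spaces}\label{sec-general}

We use three classical facts about an operator $u$ on a finite dimensional space $E$; see \cite{Pi,TJ}.
\begin{itemize}
\item Trace duality: $\bl(E)=\max\{|\tr u|:\pi_1(u)\le1\}$.
\item Pietsch domination: $\pi_1(u)\le1$ if and only if $\|ux\|\le\int|x^*(x)|\,d\sigma(x^*)$ for all $x$, for some probability measure $\sigma$ on the closed unit ball of $E^*$.
\item The eigenvalues of $u$ satisfy $\sum_i|\lambda_i(u)|^2\le\pi_2(u)^2\le\pi_1(u)^2$.
\end{itemize}
The tensor argument in \cite[Chapter~5]{memoir} works with the identity of $X^*$, which is why it needs symmetries. We replace the identity by an operator that is extremal for trace duality.

\begin{proof}[Proof of Theorem~\ref{general}]
Put $\lambda=\bl(X^*)$. We may assume $\lambda\ge3m$, since projection constants are at least one. Choose $u:X^*\to X^*$ with $\pi_1(u)\le1$ and $\tr u=\lambda$, and let $\sigma$ be a Pietsch measure for $u$ on $\overline B_X$. Define $U$ on $\PP_m(X)$ by $UP=P\circ u^*$.

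Let $\check P$ be the symmetric $m$-linear form of $P$. Apply the domination in one variable after another, and then the polarization formula. With independent random signs $\varepsilon_l$ we obtain
\[
\|UP\|\le\int|\check P(x_1,\dots,x_m)|\,d\sigma^m\le\frac{m^m}{m!}\int\EE\Big|P\Big(\frac1m\sum_l\varepsilon_lx_l\Big)\Big|\,d\sigma^m .
\]
Thus $\pi_1(U)\le m^m/m!$.

The operator $U$ is the restriction of $u^{\otimes m}$ to the symmetric tensors. Hence
\[
\tr U=\frac1{m!}\sum_{\pi}\ \prod_{c\text{ cycle of }\pi}\tr u^{|c|},
\]
where $\pi$ runs through the permutations of $[m]$. The eigenvalue inequality gives $|\tr u^j|\le1$ for $j\ge2$. At most $m^j$ permutations move exactly $j$ points, and each of them contributes at most $\lambda^{m-j}$ in modulus. Consequently
\[
|\tr U|\ge\frac{\lambda^m}{m!}\Big(1-\sum_{j\ge2}3^{-j}\Big)=\frac56\,\frac{\lambda^m}{m!}.
\]
Trace duality yields $\bl(\PP_m(X))\ge\frac56(\lambda/m)^m\ge(\lambda/3m)^m$.

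For optimality, let $n=m^2$ and $\|z\|_X=\max\{\|z\|_\infty,\|z\|_1/m\}$. Corollary~\ref{fundamental} gives $\bl(\PP_m(X))^{1/m}\prec1$. On the other hand, $y=\one_{[m]}$ lies in $B_X^+$, and for all $w\in\RR_+^n$,
\[
K_n(y\otimes w)=mK_m(w)\ge m\sum_{i\le m}w_i^*=m\|w\|_{X^*}.
\]
So Proposition~\ref{lower}, applied in degree one, shows that $\bl(X^*)\succ m$.
\end{proof}

\end{document}
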